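\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\WW}{\mathbb W}
\newcommand{\Wn}{W^{\natural}}
\newcommand{\PV}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathsf N}
\newcommand{\y}{\mathbf y}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\OC}{OC}
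\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Corrected superpotentials and eigenvalues of $c_1$]{The corrected superpotential of any Lagrangian torus detects eigenvalues of quantum product by $c_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan proved that the critical values of the family Floer superpotential are eigenvalues of quantum multiplication by $c_1$, assuming semipositivity and weak unobstructedness. We remove both assumptions for all Lagrangian tori. To do so we add to the superpotential a correction, defined by Kontsevich's formality map, which vanishes in the weakly unobstructed case. A special Lagrangian example shows that the uncorrected statement on the Maurer--Cartan locus is false. For weakly unobstructed tori we also prove the statement with multiplicities: the Jacobian rings of the isolated critical points are direct factors of quantum cohomology.
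\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Outside the Calabi--Yau case, the mirror of a closed symplectic manifold $(X,\omega)$ is expected to carry a function, the superpotential, which counts holomorphic disks bounded by Lagrangian tori. The following prediction is due to Auroux, Kontsevich and Seidel.

\begin{conjecture}\label{conj}
Every critical value of the superpotential is an eigenvalue of the operator $c_1\ast$ on the quantum cohomology of $X$.
\end{conjecture}

It is known for toric manifolds \cite{Aur07,FOOO16} and for monotone tori \cite{Aur07,She16}. Yuan \cite{Yua21} proved it in the presence of Maslov-0 disks, and hence for the family Floer mirror of \cite{Yua20}, under two hypotheses. There must be no disks of negative Maslov index, and the obstruction series formed by the Maslov-0 disks must vanish identically. Our first aim is to dispense with both.

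\begin{thm}
Conjecture \ref{conj} holds for the corrected superpotential of every Lagrangian torus.
\end{thm}

The precise statement is Theorem \ref{A} below. Two questions explain the form that our results take.

\subsubsection*{(1) What goes wrong for an obstructed Lagrangian?}
The usual proof lets $c_1$ act on a nonzero Floer cohomology group, and an obstructed Lagrangian may have no Floer cohomology at all. Moreover, the wall-crossing formula of \cite{Yua20,Yua21} then determines the superpotential only on the zero locus of the obstruction series. One might hope that the conjecture survives on that locus. It does not (Theorem \ref{D}). We construct instead a function on the whole space of local systems. Its critical values are eigenvalues even at points where Floer cohomology is undefined.

\subsubsection*{(2) What is known about multiplicities?}
The result of \cite{Yua21} concerns the set of critical values. Multiplicities are known for toric fibers \cite{FOOO16}. Sanda \cite{San} treats nondegenerate critical points of tori whose disks all have Maslov index at least $2$. Smith \cite{Smi24} proves for monotone tori that the Jacobian ring of the isolated critical points is a factor of quantum cohomology. Theorem \ref{B} extends this to arbitrary families of disjoint weakly unobstructed tori, with disks of any Maslov index, and includes a contribution from non-isolated critical points.

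\subsection{Main results}

Let $X$ be closed of dimension $2n$, and let $L\subset X$ be a closed connected Lagrangian, equipped with an orientation and a spin structure. Let $\Lambda=\C((T^{\mathbb R}))$ be the Novikov field and $U_\Lambda$ its group of elements of valuation zero. The curvature of the minimal model $\m=(\m_{k,\beta})$ of the $A_\infty$ algebra of $L$ decomposes as
\begin{equation}\label{WQ}
\sum_\beta T^{E(\beta)}Y^{\partial\beta}\,\m_{0,\beta}=W_L\cdot\one+Q_L .
\end{equation}
Here $W_L$ collects the classes with $\mu(\beta)=2$, and the $H^{\ge2}(L)$-valued series $Q_L$ collects those with $\mu(\beta)\le0$. Both converge on $H^1(L;U_\Lambda)$. In \cite{Yua21} it is assumed that all disks have $\mu\ge 0$ and that $Q_L=0$.

Fix a basis $\theta_i$ of $H^1(L)$ with dual coordinates $x_i$. For a series $F$ as above and $\y\in H^1(L;U_\Lambda)$, put
\[
\Jac_\y(F)=\Lambda[[x]]\big/\big(\partial_{x_i}F(\y e^x)\big)_i .
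\]
This ring is nonzero exactly when $\y$ is a critical point. The critical point is \emph{isolated} if the ring is finite dimensional, and the dimension is then its Milnor number.

\begin{main}\label{A}
Let $L$ be any Lagrangian torus, and let $\Wn_L$ be its corrected superpotential (Definition \ref{def:Wn}). For every critical point $\y\in H^1(L;U_\Lambda)$ of $\Wn_L$ there is a unital $\Lambda$-algebra homomorphism
\[
QH^*(X;\Lambda)\longrightarrow \Jac_\y(\Wn_L),\qquad c_1\longmapsto \Wn_L .
\]
In particular, every critical value of $\Wn_L$ is an eigenvalue of $c_1\ast$. If $Q_L=0$, then $\Wn_L=W_L$.
\end{main}

The homomorphism also detects Jordan blocks. If $\lambda=\Wn_L(\y)$ and $(\Wn_L-\lambda)^k\ne0$ in $\Jac_\y(\Wn_L)$, then $c_1\ast$ has a block of size greater than $k$ at $\lambda$.

\begin{main}\label{B}
Let $\{L_q\}$ be any family of pairwise disjoint Lagrangian tori with $Q_{L_q}=0$. The set $\mathcal Z$ of pairs $(q,\y)$, where $\y$ is an isolated critical point of $W_{L_q}$, is finite. There is an isomorphism of $\mathbb Z/2$-graded $\Lambda$-algebras
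\[
QH^*(X;\Lambda)\cong\prod_{(q,\y)\in\mathcal Z}\Jac_\y(W_{L_q})\times R
\]
for some algebra $R$, under which the $(q,\y)$-component of $c_1$ is $W_{L_q}$. The algebraic multiplicity of any $\lambda\in\Lambda$ as an eigenvalue of $c_1\ast$ on $QH^{\mathrm{even}}(X;\Lambda)$ is at least
\begin{equation}\label{bound}
\sum_{(q,\y)\in\mathcal Z,\ W_{L_q}(\y)=\lambda}\dim\Jac_\y(W_{L_q})\ +\ 2\,\epsilon(\lambda),
\end{equation}
where $\epsilon(\lambda)=1$ if $\lambda$ is the value at some non-isolated critical point, and $\epsilon(\lambda)=0$ otherwise.
\end{main}

The bound is attained for toric manifolds \cite{FOOO16}. It is also attained, with $\epsilon(\lambda)=1$, by the product of an essential circle and the equator in $T^2\times S^2$.

For Lagrangians other than tori, \cite{Yua21} assumes in addition that $H^1(L)$ generates $H^*(L)$. All three of its hypotheses can be weakened or dropped.

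\begin{main}\label{C}
Suppose that $H^n(L)$ is spanned by a product of classes of degree one. If $Q_L(\y)=0$, $dQ_L(\y)=0$ and $dW_L(\y)=0$, then $W_L(\y)$ is an eigenvalue of $c_1\ast$.
\end{main}

Some topological condition is needed. For $\mathbb{RP}^3\subset\mathbb{CP}^3$ the minimal Maslov number is $4$, so $W_L=Q_L=0$, while $c_1\ast$ is invertible. Nor is it enough that $\y$ be a critical point of $W_L$ along $\{Q_L=0\}$:

\begin{main}\label{D}
There is a closed K\"ahler threefold $X$ and a special Lagrangian torus fibration on an open subset of the complement of an anticanonical divisor, whose fibers bound no stable disks of negative Maslov index, with the following property. For some fiber $L$, the analytic subspace $\{Q_L=0\}\subset H^1(L;U_\Lambda)$ is a nonempty smooth surface, $W_L$ is locally constant on it, and none of the values of $W_L$ there is an eigenvalue of $c_1\ast$.
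\end{main}

\subsubsection{The family Floer setting}
Let $(X^\vee,W^\vee)$ be the mirror that \cite{Yua20,Yua21} associates with a semipositive, weakly unobstructed torus fibration $\{L_q\}$ on an open subset of $X$. Its points form the set $\bigcup_qH^1(L_q;U_\Lambda)$, and $W^\vee$ is given by $W_{L_q}$ in a chart around the fiber over $q$. Theorem \ref{B} therefore gives the following.

\begin{cor}
The critical values of $W^\vee$ at isolated critical points, counted with Milnor numbers, are eigenvalues of $c_1\ast$ counted with multiplicity. The Milnor numbers add up to at most $\dim H^{\mathrm{even}}(X)$. If equality holds, then all critical points are isolated and $QH^*(X;\Lambda)$ is the Jacobian ring of $W^\vee$.
\end{cor}

Two limitations should be stated. We do not claim that every eigenvalue is a critical value, which fails already when the fibration covers a small open set. Also, we have not removed the hypothesis $Q=0$ from Theorem \ref{B}, whose proof needs objects of the Fukaya category.

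\subsection{A new superpotential from formality}

For a torus, $\m$ is a curved deformation of an exterior algebra. By Kontsevich's formality theorem it corresponds to a formal polyvector field $\WW$. We show that the divisor axiom makes $\WW$ a convergent Laurent series on $H^1(L;U_\Lambda)$, and we define $\Wn_L$ as its component of degree zero. The field $\WW$ satisfies the master equation $[\WW,\WW]=0$. In the semipositive case this says that its bivector component is a Poisson structure with Casimir function $\Wn_L$.

Master equations for holomorphic disks go back to Fukaya \cite{Fuk06} and Irie \cite{Iri}. Auroux \cite{Aur23} proposed that disks of low Maslov index deform the SYZ mirror by polyvector fields satisfying such an equation. Formality for exterior algebras was brought into mirror symmetry by Seidel \cite{Sei} and Efimov \cite{Efi}. To our knowledge, its combination with the divisor axiom and with the closed-open map of an obstructed Lagrangian is new.

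\subsection{Outline and main difficulties}\hfill

\smallskip\noindent(\textbf{i}) \emph{The closed-open map is defined on differential forms, while the superpotential lives on the minimal model.} We show in \S\ref{s:prelim} that the two Hochschild cohomology rings are isomorphic, with no hypothesis on the curvature. This replaces the operator $\Theta$ of \cite{Yua21}.

\smallskip\noindent(\textbf{ii}) \emph{When $Q_L\ne0$, evaluating a Hochschild cochain on classes of degree one is not a chain map.} In \S\ref{s:formal} and \S\ref{s:CO} we use the tangent map of the formality morphism instead. Its compatibility with cup products yields Theorem \ref{A}.

\smallskip\noindent(\textbf{iii}) \emph{Disks of index $\mu\le0$ spoil the arguments by cohomological degree that are used for monotone tori.} In \S\ref{s:mult} we argue modulo the maximal ideal of the Novikov ring, and prove Theorem \ref{B}. The example for Theorem \ref{D} is in \S\ref{s:example}.

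\section{Preliminaries and reviews}\label{s:prelim}

We write $\Lambda_0$ for the valuation ring of $\Lambda$ and $\Lambda_+$ for its maximal ideal. Forms and cohomology have complex coefficients. Our $A_\infty$ signs are those of \cite{FOOO09,Yua21}, so that $a\cdot b=(-1)^{\deg a}\m_2(a,b)$ is the product. Units are strict.

\subsection{The $A_\infty$ algebra of a Lagrangian}

We use three foundational facts, (F1) and (F2) below and (F3) in \S\ref{s:mult}. We quote them from the literature on virtual techniques, and as usual we take them to hold for a common choice of perturbations. The first two are the structures used in \cite{Yua21}, together with cyclic symmetry. They suffice for Theorems \ref{A}, \ref{C} and \ref{D}. In particular, the proofs of Theorems \ref{A} and \ref{C} apply to any noncompact $X$ for which (F1) and (F2) are available.

\begin{enumerate}[label=\textbf{(F\arabic*)}]
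\item (\cite{FOOO09}, \cite[\S\S12--13]{Fuk10}, \cite{Yua20}.) There are unital gapped $A_\infty$ algebras $(\Omega^*(L),\check\m)$ and $(H^*(L),\m)$, labeled by $\beta\in H_2(X,L)$, and a unital gapped homomorphism $\mathfrak i:\m\to\check\m$ with $\mathfrak i_{1,0}$ a quasi-isomorphism. We have $\m_{1,0}=0$, and $\m_{2,0}$ gives the wedge product. The map $\m_{k,\beta}$ has degree $2-k-\mu(\beta)$, and it vanishes unless $\beta$ is a sum of classes of stable holomorphic disks. If $\beta\neq0$ is indecomposable among such sums, then $\m_{0,\beta}$ is Poincar\'e dual to $\pm\mathrm{ev}_*[\mathcal M_{1,\beta}]^{\mathrm{vir}}$. Cyclic symmetry gives $\int_L\m_{1,\beta}(a)=0$ for all $a$. For $\theta\in H^1(L)$ the divisor axiom holds:
\begin{equation}\label{DA}
\sum_{i=0}^k\m_{k+1,\beta}(a_1,\dots,a_i,\theta,a_{i+1},\dots,a_k)=\langle\partial\beta,\theta\rangle\,\m_{k,\beta}(a_1,\dots,a_k).
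\end{equation}
\end{enumerate}

For a torus we form the minimal model with a flat metric. Harmonic forms are then closed under the wedge product, so $\m_{k,0}=0$ for $k\ne2$.

Except in \S\ref{s:example}, we remember of a class $\beta$ only the triple $(E(\beta),\mu(\beta),\partial\beta)$, and we add up all operators with the same triple. For a torus, $Q_L=0$ then means that $\m_{0,\beta}=0$ whenever $\mu(\beta)\neq2$. Let $G_L$ be the monoid generated by the labels of stable disks, and let $G\supset G_L$ be generated by these and the labels of holomorphic spheres. Nonzero elements of $G$ have positive energy, and by Gromov compactness only finitely many lie below any given energy. For a graded vector space $M$, let $M[[G]]$ be the graded space of series $\sum_\beta a_\beta t^\beta$, where $\deg t^\beta=\mu(\beta)$. Define a derivation by
\[
\N(t^\beta)=\tfrac12\mu(\beta)\,t^\beta .
\]
A $\C[[G]]$-linear chain map between such spaces is a quasi-isomorphism if its energy-zero part is one, since a cocycle of its cone can be killed one energy level at a time.

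\subsection{Hochschild cohomology}

For a graded space $A$ with a unit, put $\bar A=A/\C\one$. Let $\CC^d(A)$ be the product over $k\ge0$ of the spaces of maps $\bar A^{\otimes k}\to A$ of degree $d-k$. These are the reduced Hochschild cochains. We write $\varphi\{\psi_1,\dots,\psi_r\}$ for the braces, $[\ ,\ ]$ for the Gerstenhaber bracket, and $\varphi\diamond\f=\sum\varphi(\f,\dots,\f)$. For a unital gapped $A_\infty$ structure $\m=\sum\m_\beta t^\beta$ on $A$, let $\HH(A,\m)$ be the cohomology of $(\CC(A)[[G]],[\m,\cdot])$. It is a unital ring under $\varphi\cup\psi=\pm\m\{\varphi,\psi\}$. Applying $\N$ to $[\m,\m]=0$ shows that $\N\m$ is a cocycle.

\begin{enumerate}[label=\textbf{(F\arabic*)},start=2]
\item (\cite{FOOO09,FOOO16,FOOO19}; in this form, \cite[\S4.3 and \S5.3]{Yua21}.) Disks with one interior marked point define a unital $\C[[G]]$-algebra homomorphism
\[
\big(H^*(X)[[G]],\ast\big)\to\HH(\Omega^*(L),\check\m),\qquad c_1\mapsto[\N\check\m].
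\]
\end{enumerate}

Neither (F1) nor (F2) involves the signs of Maslov indices or a bounding cochain. The next lemma is the standard invariance argument for Hochschild cohomology, carried out with curvature.

\begin{lem}\label{transfer}
Let $\f:(A,\m)\to(A',\m')$ be a unital gapped homomorphism such that $\f_{1,0}$ is a quasi-isomorphism. There is a $\C[[G]]$-algebra isomorphism $\HH(A,\m)\cong\HH(A',\m')$ that takes $[\N\m]$ to $[\N\m']$.
\end{lem}

\begin{proof}
On reduced cochains with inputs in $A$ and output in $A'$, consider the differential and the product
\[
d_\f\varphi=\sum\m'(\f,\dots,\f,\varphi,\f,\dots,\f)\mp\varphi\{\m\},\qquad
\varphi\cup_\f\psi=\pm\sum\m'(\f,\dots,\varphi,\dots,\f,\dots,\psi,\dots,\f).
\]
This complex receives the maps $\f^*\varphi'=\varphi'\diamond\f$ and $\f_*\varphi=\f\{\varphi\}$. The first preserves products strictly, and it is a chain map because
\begin{equation}\label{hom}
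\m'\diamond\f=\f\{\m\}.
\end{equation}
Inserting $\varphi$ into both sides of \eqref{hom} gives $d_\f\f_*\varphi=\f_*[\m,\varphi]$. Inserting two cocycles $\varphi,\psi$ gives
\[
\f_*\varphi\cup_\f\f_*\psi-\f_*(\varphi\cup\psi)=\pm d_\f\big(\f\{\varphi,\psi\}\big).
\]
So both maps are multiplicative on cohomology.

Filter the energy-zero parts of the three complexes by the number of inputs. These filtrations are complete. On the graded pieces, $\f^*$ and $\f_*$ are given by composition with $\f_{1,0}$, so they are quasi-isomorphisms. Hence $\f^*$ and $\f_*$ are quasi-isomorphisms. Finally, applying $\N$ to \eqref{hom} gives $\f^*(\N\m')+d_\f(\N\f)=\f_*(\N\m)$.
\end{proof}

Taking $\f=\mathfrak i$, we obtain a unital algebra homomorphism
\begin{equation}\label{CO}
\CO:H^*(X)[[G]]\to\HH(H^*(L),\m),\qquad \CO(c_1)=[\N\m].
\end{equation}

\section{The corrected superpotential}\label{s:formal}

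In this section $L$ is a torus. Put $V=H^1(L)$, $H=H^*(L)=\bigwedge V$, $\CC=\CC(H)$ and $\delta=[\m_{2,0},\cdot]$.

\subsection{Polyvector fields and formality: Review}

Let $\PV=H\otimes\C[[x_1,\dots,x_n]]$, with $\deg x_i=0$. We identify $\theta_i$ with $\partial/\partial x_i$. Then $\PV$ is the algebra of formal polyvector fields on $V$, with its Schouten bracket. It is also the completed algebra of polyvector fields on the odd vector space whose ring of functions is $H$. Put $\xi=\sum x_i\theta_i$, and define the \emph{symbol}
\[
\sigma:\CC\to\PV,\qquad\sigma(\varphi)=\sum_{k\ge0}\varphi_k(\xi,\dots,\xi).
\]
We have $\sigma\delta=0$. By the Hochschild--Kostant--Rosenberg (HKR) theorem, $\sigma$ is a quasi-isomorphism onto $\PV$ with the zero differential.

For $\theta\in V$, regarded as a cochain with no inputs, put $\partial_\theta\varphi=\varphi\{\theta\}=[\varphi,\theta]$. This operator is a derivation of the bracket and commutes with $\delta$. The symbol intertwines it with the derivative in the direction $\theta$ on $\PV$, which we also denote by $\partial_\theta$.

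Given multilinear maps $\U_k:\PV^{\otimes k}\to\CC$ of degree $2-2k$ and an element $\gamma\in\PV[[G]]$ of degree $2$ with no energy-zero term, put
\[
\U_*\gamma=\m_{2,0}+\sum_{k\ge1}\tfrac1{k!}\U_k(\gamma,\dots,\gamma),\qquad
\U^\gamma(\alpha)=\sum_{k\ge0}\tfrac1{k!}\U_{k+1}(\gamma,\dots,\gamma,\alpha).
\]

\begin{thm}[Kontsevich]\label{formality}
There is an $L_\infty$ morphism $\U=(\U_k)$ from $\PV[1]$ to $(\CC[1],\delta)$ with the following properties.
\begin{enumerate}[(a)]
\item $\U_1$ is the HKR map, so that $\sigma\U_1=\id$.
\item $\U_k(\theta,\dots)=0$ for $\theta\in V$ and $k\ge2$.
\item If $[\gamma,\gamma]=0$, then $\U^\gamma$ induces an algebra isomorphism
\[
H^*\big(\PV[[G]],[\gamma,\cdot]\big)\cong\HH(H,\U_*\gamma).
\]
\end{enumerate}
\end{thm}

For $\mathbb R^d$, the morphism is constructed in \cite[\S6]{Kon}, and the multiplicativity in (c) is \cite[\S8]{Kon}. A proof of the latter for arbitrary Maurer--Cartan elements, by an explicit homotopy, is in \cite[\S4]{CR}; see also \cite[\S9]{Wil}. We recall why these results give the version above.

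The maps $\U_k$ and the homotopy are weighted sums over graphs. The identities between them are relations among the weights, obtained from Stokes' formula. They therefore hold on graded vector spaces as well; see \cite{CF}, and \cite{Sei,Efi} for exterior algebras. For fixed $k$, the number of inputs of the resulting cochain differs by a constant from the total $x$-degree of the arguments. So all maps and identities extend by continuity to power series in $x$. The map $\U^\gamma$ is a quasi-isomorphism because its energy-zero part is $\U_1$.

A weight is the integral over a configuration space of a product of one-forms, one for each edge. A boundary vertex that meets no edge moves in a one-dimensional fiber along which the form vanishes. Such graphs have weight zero, so $\U_k$ takes values in reduced cochains. An interior vertex labeled by the linear function $\theta$ meets at most one edge, and for $k\ge2$ it moves in a two-dimensional fiber. The weight is again zero, which gives (b).

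We use two consequences of the $L_\infty$ relations. The first holds whether or not $[\gamma,\gamma]=0$. The second is the relation with arguments $\theta,\alpha_1,\dots,\alpha_k$, simplified by (b).
\begin{align}
[\U_*\gamma,\U_*\gamma]&=\U^\gamma([\gamma,\gamma]),\label{curv}\\
\partial_\theta\,\U_k(\alpha_1,\dots,\alpha_k)&=\textstyle\sum_i\U_k(\alpha_1,\dots,\partial_\theta\alpha_i,\dots,\alpha_k).\label{equiv}
\end{align}

\subsection{Formality and the divisor axiom}

We say that an element $\sum\varphi_\beta t^\beta$ of $\CC[[G]]$ or $\PV[[G]]$ is of \emph{divisor type} if $\partial_\theta\varphi_\beta=\langle\partial\beta,\theta\rangle\varphi_\beta$ for all $\theta$ and $\beta$. By \eqref{DA}, $\m-\m_{2,0}$ is of divisor type. The brackets and $\sigma$ preserve this property, and so do the $\U_k$, by \eqref{equiv}. In $\PV[[G]]$ it means that $\varphi_\beta\in e^{\langle\partial\beta,x\rangle}H$. In particular,
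\begin{equation}\label{symbolm}
\sigma(\m)=\sum_\beta t^\beta e^{\langle\partial\beta,x\rangle}\m_{0,\beta}.
\end{equation}

\begin{lem}\label{homotopy}
The complex $(\ker\sigma,\delta)$ has a contracting homotopy $h$ that commutes with every $\partial_\theta$.
\end{lem}

\begin{proof}
Let $B=\bigoplus_k\bar H[1]^{\otimes k}$, with the shuffle product. Then $\CC$ is the degreewise dual of a complex $H^\vee\otimes B$, and $\partial_\theta$ is the transpose of multiplication by $\theta$. Thus $H^\vee\otimes B$ is a complex of modules over the subalgebra $S=\Sym V\subset B$, which lies in degree zero.

Graded by length, $B$ is a connected Hopf algebra and $S$ is a Hopf subalgebra. By \cite[Theorem 4.4]{MM}, $B$ is a free $S$-module with a homogeneous basis containing $1$. So $B/S$ is free. The tensors $\theta^{\otimes k}$ span $S$, so $\ker\sigma$ is the dual of $H^\vee\otimes(B/S)$. This is a complex of free $S$-modules, and it is acyclic by the HKR theorem. Since $S$ has finite global dimension, its modules of cycles are projective. Hence it has an $S$-linear contraction, and we let $h$ be the transpose.
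\end{proof}

\begin{prop}\label{normal}
There is a polyvector field
\[
\WW=\sum_{0\ne\beta\in G_L}t^\beta e^{\langle\partial\beta,x\rangle}w_\beta,\qquad w_\beta\in H^{2-\mu(\beta)}(L),\qquad[\WW,\WW]=0,
\]
and a unital gapped $A_\infty$ isomorphism between $\m$ and $\U_*\WW$, with the following properties.
\begin{enumerate}[(i)]
\item If $\beta$ is indecomposable in $G_L$, then $w_\beta=\m_{0,\beta}$.
\item If $Q_L=0$, then $w_\beta=\m_{0,\beta}$ for all $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi\in\CC[[G_L]]$ have degree $1$ and positive energy. Its exponential is a unital isomorphism from any unital structure $\m'$ to $e^{[\psi,\cdot]}\m'$. We apply such gauge transformations, with $\psi$ of divisor type, by induction over the energy levels of $G_L$.

Suppose that we have reached a structure $\m'$ and a polyvector field $\WW'$ supported in energies less than $E_0$. Suppose that $\m'-\m_{2,0}$ and $\WW'$ are of divisor type, and that both $\varphi=\m'-\U_*\WW'$ and $[\WW',\WW']$ vanish in energies less than $E_0$. The induction starts with $\m'=\m$ and $\WW'=0$. For $E(\beta)=E_0$, the equation $[\m',\m']=0$ and \eqref{curv} give
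\[
\U_1\big([\WW',\WW']_\beta\big)+2\,\delta\varphi_\beta=0.
\]
Applying $\sigma$ shows that $[\WW',\WW']_\beta=0$, and then $\delta\varphi_\beta=0$. Put
\[
\WW_\beta=\sigma(\varphi_\beta),\qquad\psi_\beta=h(\varphi_\beta-\U_1\WW_\beta),
\]
so that $\varphi_\beta=\U_1\WW_\beta+\delta\psi_\beta$ and $\sigma(\psi_\beta)=0$. Summing over the labels of energy $E_0$, we replace $\WW'$ by $\WW'+\sum\WW_\beta t^\beta$ and $\m'$ by $e^{[\psi,\cdot]}\m'$, where $\psi=\sum\psi_\beta t^\beta$. By Lemma \ref{homotopy}, the new terms are of divisor type. In energy $E_0$ the structure $\m'$ changes by $-\delta\psi$. So the inductive hypotheses now hold at the next level. The energies tend to infinity, and the process converges.

If $\beta$ is indecomposable, the earlier steps contribute nothing with label $\beta$. Then $\varphi_\beta=\m_\beta$, and (i) follows from \eqref{symbolm}.

Suppose that $Q_L=0$, so that $\sigma(\m)$ is a multiple of $\one$. For any $\chi$ whose symbol is a multiple of $\one$, we have
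\[
\sigma([\psi,\chi])=\sum\psi(\xi,\dots,\sigma(\chi),\dots,\xi)-\sum\chi(\xi,\dots,\sigma(\psi),\dots,\xi)=0,
\]
because $\psi$ is reduced and $\sigma(\psi)=0$. Hence $\sigma(\m')=\sigma(\m)$ at every step. Assume inductively that the coefficients of $\WW'$ lie in $\PV^0$. Those of $\sigma\U_k(\WW',\dots,\WW')$ then lie in $\PV^{2-2k}$, which is zero for $k\ge2$. Thus $\sigma(\U_*\WW')=\WW'$, and $\WW_\beta=\sigma(\m)_\beta\in\PV^0$. This proves (ii).
\end{proof}

\begin{defn}\label{def:Wn}
The \textbf{corrected superpotential} of $L$ is
\[
\Wn_L=\sum_{\mu(\beta)=2}T^{E(\beta)}Y^{\partial\beta}w_\beta,
\]
where we identify $H^0(L)$ with $\C$. It converges on $H^1(L;U_\Lambda)$ by gappedness.
\end{defn}

\begin{rmk}
Theorem \ref{A} holds for all choices made in the construction, so we do not need to compare them. We note, however, that by Lemma \ref{homotopy} $\U$ restricts to a filtered quasi-isomorphism between the Lie algebras of positive-energy elements of divisor type. So the gauge class of $\m$ in that Lie algebra determines the gauge class of $\WW$ \cite[\S4.4]{Kon}. Under a gauge transformation, the degree-zero component of $\WW$ moves along a vector field of positive energy. Thus $\Wn_L$ changes by an analytic automorphism of the whole of $H^1(L;U_\Lambda)$.
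\end{rmk}

\section{Closed-open maps for obstructed Lagrangians}\label{s:CO}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{A}]
The last assertion is Proposition \ref{normal}(ii). By \eqref{CO}, Lemma \ref{transfer}, Proposition \ref{normal} and Theorem \ref{formality}(c), we have unital algebra homomorphisms
\begin{equation}\label{chain}
H^*(X)[[G]]\to\HH(H,\m)\cong\HH(H,\U_*\WW)\cong H^*\big(\PV[[G]],[\WW,\cdot]\big).
\end{equation}
Since $\N$ is a derivation, $\N(\U_*\WW)=\U^\WW(\N\WW)$. So \eqref{chain} sends $c_1$ to $[\N\WW]$.

Define a ring homomorphism
\[
r_\y:\PV[[G]]\to\Lambda[[x]],\qquad\theta_i\mapsto0,\quad t^\beta\mapsto T^{E(\beta)}\y^{\partial\beta}.
\]
It retains exactly the terms of $\WW$ with $\mu(\beta)=2$, and $\N$ fixes these terms. Hence
\[
r_\y(\N\WW)=r_\y(\WW)=\Wn_L(\y e^x).
\]
The bracket maps $\PV^p\otimes\PV^q$ to $\PV^{p+q-1}$, and $\WW$ has components only in even polyvector degrees. So the $\PV^0$-component of a coboundary $[\WW,\alpha]$ is the bracket of the $\PV^0$-component of $\WW$ with the $\PV^1$-component $\sum\alpha_i\theta_i$ of $\alpha$. This gives
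\[
r_\y([\WW,\alpha])=\sum_ir_\y(\alpha_i)\,\partial_{x_i}\Wn_L(\y e^x).
\]
Therefore $r_\y$ induces a unital ring homomorphism from the last term of \eqref{chain} to $\Jac_\y(\Wn_L)$.

For the label $\beta$ of a sphere we have $r_\y(t^\beta)=T^{E(\beta)}$. So if we restrict the composite to $H^*(X)$ and extend it $\Lambda$-linearly, we obtain the required homomorphism on $QH^*(X;\Lambda)$. As $\y$ is critical, evaluation at $x=0$ is defined on $\Jac_\y(\Wn_L)$. We get a unital homomorphism $QH^*(X;\Lambda)\to\Lambda$ that kills $c_1-\Wn_L(\y)$. This element is therefore not invertible.
\end{proof}

\subsection{Other Lagrangians}
Write $\varphi^\y$ for the result of substituting $t^\beta=T^{E(\beta)}\y^{\partial\beta}$ in a cochain $\varphi$.

\begin{proof}[Proof of Theorem \ref{C}]
Put $\lambda=W_L(\y)$. Since $\m_0^\y=\lambda\one$, the map $\m_1^\y$ is a differential, and its cohomology $HF$ is a unital algebra. On reduced cochains, $\varphi\mapsto\varphi_0^\y$ is a chain map that preserves products. Each homogeneous component of $Q_L(\y)$ vanishes, so this map sends $\N\m$ to $\lambda\one$. By \eqref{CO} we get a unital homomorphism $QH^*(X;\Lambda)\to HF$ that kills $c_1-\lambda$. It remains to prove that $HF\ne0$.

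By \eqref{DA}, $\m_1^\y(\theta)$ is the logarithmic derivative of \eqref{WQ} at $\y$ in the direction $\theta$, and this vanishes by hypothesis. Choose $\eta_1,\dots,\eta_n\in H^1(L)$ with $\int_L\eta_1\wedge\dots\wedge\eta_n=1$. Their iterated product $v$ with respect to $\m_2^\y$ is a cocycle, and $\int_Lv\in1+\Lambda_+$. By (F1) the integral vanishes on coboundaries. Hence $[v]\ne0$.
\end{proof}

\section{Multiplicities and the family Floer program}\label{s:mult}

\subsection{The Cardy relation: Review}

Let $L$ be a torus with $Q_L=0$. Write $\y=\rho\,e^b$ with $\rho\in H^1(L;\C^*)$ and $b\in H^1(L;\Lambda_+)$. In a cochain, substitute $t^\beta=T^{E(\beta)}\rho^{\partial\beta}$ and insert $b$ in all possible ways. This operation respects braces, and by \eqref{DA} it takes $\m$ and $\N\m$ to $\m^\y$ and $(\N\m)^\y$. The curvature $W_L(\y)\one$ does not affect reduced cochains, and we discard it. We obtain a $\mathbb Z/2$-graded $A_\infty$ algebra $A_\y=(H\otimes\Lambda,\m^\y)$, and \eqref{CO} gives a unital algebra homomorphism
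\[
\CO_\y:QH^*(X;\Lambda)\to\HH^*(A_\y),\qquad c_1\mapsto[(\N\m)^\y].
\]

\begin{enumerate}[label=\textbf{(F\arabic*)},start=3]
\item (\cite{AFOOO}; see \cite[\S\S2--4]{San} for this formulation.) Let $(L_j,\y_j)$ be finitely many such pairs with the same value of the superpotential, where the $L_j$ are pairwise equal or disjoint. They are the objects of a unital cyclic $A_\infty$ category $\mathcal F$ over $\Lambda$, with endomorphism algebras $A_{\y_j}$. There are no morphisms between disjoint Lagrangians. On the same $L$, the morphism space is $H^*(L;\rho^{-1}\rho')\otimes\Lambda$. For $\y'=\y e^a$ with $a\in H^1(L;\Lambda_+)$, its differential is $\sum\m^\y(a,\dots,a,\cdot)$. There is a map $\OC:\HH_*(\mathcal F)\to QH^*(X;\Lambda)$ of parity $n$. Its restriction to $\HH_*(A_{\y_j})$ is the transpose of $\CO_{\y_j}$, with respect to Poincar\'e duality and the cyclic duality $\HH^*(A_{\y_j})\cong\HH_*(A_{\y_j})^\vee$. It satisfies the Cardy relation
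\[
\langle\OC(\alpha),\OC(\alpha')\rangle_X=\pm\langle\alpha,\alpha'\rangle_{\mathrm{Muk}}.
\]
\end{enumerate}

We need three algebraic properties of the Mukai pairing \cite{Shk,She20}, all recorded in \cite[\S2.4]{San}. For a finite dimensional, homologically smooth algebra, $\HH_*$ is finite dimensional and the pairing is perfect. The Hochschild homologies of two objects are orthogonal if the morphism complex between them is acyclic. On cycles $v,v'$ of length zero, the pairing is the supertrace of $a\mapsto\pm v\cdot a\cdot v'$ on cohomology.

\subsection{The Floer algebra at a critical point}

Let $\y$ be a critical point of $W_L$, and put $w(x)=W_L(\y e^x)-W_L(\y)$. This series has coefficients in $\Lambda_+$ and order at least two. The operations $\m_k^\y$ are defined over $\Lambda_0$, and modulo $\Lambda_+$ only $\m_{2,0}$ remains. By \eqref{symbolm},
\begin{equation}\label{MC}
\sum_{k\ge1}\m_k^\y(\xi,\dots,\xi)=w\cdot\one .
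\end{equation}
The next three lemmas use nothing else. They adapt results of Cho--Lee \cite{CL}, Cho--Hong--Lau \cite{CHL} and Smith \cite{Smi26} to our setting.

Let $K=H\otimes\Lambda[[x]]$, with the operations obtained by inserting $\xi$ into $\m^\y$ in all possible ways. By \eqref{MC}, the unary operation $d$ is a differential, and it satisfies the Leibniz rule for the product.

\begin{lem}\label{koszul}
The complex $(K,d)$ is isomorphic to the Koszul complex of $\partial_{x_1}w,\dots,\partial_{x_n}w$. In particular $\m_1^\y=0$. If $\y$ is isolated, then $H^*(K)=\Jac_\y(W_L)\cdot\one$.
\end{lem}

\begin{proof}
Differentiating \eqref{MC} gives $d\theta_i=\partial_{x_i}w\cdot\one$. For $I=\{i_1<\dots<i_r\}$, let $\theta_I=\theta_{i_1}\cdot(\theta_{i_2}\cdot(\cdots))$ be the product in $K$. These elements lie in $H\otimes\Lambda_0[[x]]$, and they reduce to the standard basis of $H$ modulo the maximal ideal $(\Lambda_+,x)$. So they form a basis of $K$. The Leibniz rule gives $d\theta_I=\sum_s(-1)^{s-1}\partial_{x_{i_s}}w\cdot\theta_{I\setminus i_s}$. Setting $x=0$ shows that $\m_1^\y=0$. If $\y$ is isolated, the partial derivatives form a regular sequence.
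\end{proof}

\begin{lem}\label{HHJac}
If $\y$ is isolated, the symbol induces an algebra isomorphism $\HH^*(A_\y)\cong\Jac_\y(W_L)$ that takes $\CO_\y(c_1)$ to $W_L$.
\end{lem}

\begin{proof}
By \eqref{MC}, $\sigma$ is a chain map from the reduced Hochschild complex of $A_\y$ to $K$. It preserves products, and it sends $(\N\m)^\y$ to $W_L(\y e^x)\one$. We show that its cone is acyclic.

Give weight $k$ to cochains with $k$ inputs, and weight $k+1$ to elements of $K$ of degree $k$ in $x$. The cone is the product of its weight spaces, which are finite dimensional. Since $\m_1^\y=0$, its differential raises the weight by at least one. The part that raises it by exactly one is defined over $\Lambda_0$. Modulo $\Lambda_+$ this part is the cone of the HKR quasi-isomorphism, so it is exact. Ranks can only drop under reduction, so it is exact over $\Lambda$. A cocycle of the full cone can therefore be killed weight by weight.
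\end{proof}

\begin{lem}\label{smooth}
\textup{(i)} If $\y$ is isolated, then $A_\y$ is homologically smooth.

\textup{(ii)} Whether or not $\y$ is isolated, if $\y'\ne\y$ and $W_L(\y')=W_L(\y)$, then the morphism complex between $(L,\y')$ and $(L,\y)$ is acyclic.
\end{lem}

\begin{proof}
Let $M=H\otimes\Lambda_0[[x]]$, with the operator $d_M(a)=\sum\m^\y(\xi,\dots,\xi,a)$. By \eqref{MC} we have $d_M^2=-w$. Write $w=\sum x_iw_i$, where each $w_i$ has coefficients in $\Lambda_+$ and no constant term. Let $M'$ be the same module with the operator
\[
d_{M'}=-\xi\wedge\ +\ \sum_iw_i\iota_i,
\]
where $\iota_i$ is the contraction dual to $\theta_i$. Both $d_M$ and $d_{M'}$ vanish at $x=0$, and both reduce to $-\xi\wedge$ modulo $\Lambda_+$. We claim that the matrix factorizations $M$ and $M'$ are isomorphic.

Let $p:\Hom(M,M')\to\Hom(H,H^n)\otimes\Lambda_0$ set $x=0$ and project the output to top degree. It is a surjective chain map to a complex with zero differential. Grade $\ker p$ by the exterior degree of the output. The only part of the differential that raises this degree is $-\xi\wedge$. It is exact on $\ker p$, because $x_1,\dots,x_n$ is a regular sequence. By descending induction on the top exterior degree of a cocycle, $\ker p$ is acyclic. So $p$ is a quasi-isomorphism.

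Choose a closed even map $F:M\to M'$ such that $p(F)$ is the projection $H\to H^n$. Let $\bar F:H\to H$ be its reduction modulo $(\Lambda_+,x)$. The terms linear in $x$ of the equation $d_{M'}F=Fd_M$ show that $\bar F$ commutes with each $\theta_i\wedge$. So $\bar F$ is multiplication by $\bar F(\one)$. This element has constant term $1$, since $\bar F$ is the identity on $H^n$. Hence $\bar F$ and $F$ are invertible, which proves the claim.

For (i), extend scalars to $\Lambda[[x]]$. Up to a shift, $M'$ is the stabilized residue field of the isolated singularity $-w$, which we may take to be a polynomial by finite determinacy. Its endomorphism dg algebra is homologically smooth, by Dyckerhoff's theorem \cite{Dyc}. The argument for $p$, with $M'$ in place of $M$, shows that the cohomology of this algebra has dimension $2^n$. By the $A_\infty$ relations and \eqref{MC}, the formula
\[
\Phi_k(a_1,\dots,a_k)(a)=\pm\sum\m^\y(\xi,\dots,\xi,a,a_1,\dots,a_k)
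\]
defines an $A_\infty$ homomorphism $\Phi:A_\y\to\End(M)^{\mathrm{op}}$, as in \cite{CHL}. At $x=0$ we have $\Phi_1(a)(\one)=\pm a$, whereas exact endomorphisms vanish there. So $\Phi_1$ is injective on cohomology. As $\dim A_\y=2^n$ and $\m_1^\y=0$, it is a quasi-isomorphism.

For (ii), if $\rho'\ne\rho$, then the twisted cohomology of the torus vanishes. Otherwise $\y'=\y e^a$ with $0\ne a\in\Lambda_+^n$, and the morphism complex is $M|_{x=a}\cong M'|_{x=a}$. There we have $d_{M'}\iota_i+\iota_id_{M'}=-a_i$, and some $a_i$ is invertible in $\Lambda$.
\end{proof}

\subsection{Proof of the global result}

The passage from a perfect Mukai pairing to a factor of quantum cohomology is due to Ganatra \cite{Gan} and Sanda \cite{San}.

\begin{proof}[Proof of Theorem \ref{B}]
Write $QH=QH^*(X;\Lambda)$. Fix $\lambda$, and take finitely many distinct elements of $\mathcal Z$ with critical value $\lambda$. Let $A_1,\dots,A_r$ be their Floer algebras. By Lemma \ref{smooth}, the Mukai pairing is perfect on each $\HH_*(A_j)$, and these spaces are mutually orthogonal. By the Cardy relation, $\OC$ is injective on $\bigoplus_j\HH_*(A_j)$, and the Poincar\'e pairing is nondegenerate on its image $I_\lambda$.

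By duality and Lemma \ref{HHJac}, the closed-open homomorphism
\[
QH\to\prod_j\HH^*(A_j)\cong\prod_j\Jac_{\y_j}
\]
is surjective with kernel $I_\lambda^\perp$. In particular $I_\lambda^\perp$ is an ideal. Since $\langle a\ast b,c\rangle_X=\langle a,b\ast c\rangle_X$, so is $I_\lambda$. Hence $QH=I_\lambda\times I_\lambda^\perp$ and $I_\lambda\cong\prod_j\Jac_{\y_j}$, with $c_1$ acting as the superpotential.

This bounds $r$, so we may include all elements of $\mathcal Z$ with value $\lambda$. The ideal $I_\lambda$ is even, and it lies in the generalized $\lambda$-eigenspace $QH_\lambda$ of $c_1\ast$. The algebra $QH$ is the product of its finitely many generalized eigenspaces. This proves everything except the term $2\epsilon(\lambda)$ in \eqref{bound}.

Let $\y$ be a non-isolated critical point with value $\lambda$, and add it to the objects of $\mathcal F$. The quadratic part of \eqref{MC} says that $V\otimes\Lambda\subset A_\y$ satisfies the Clifford relations for the Hessian of $w$, up to a nonzero constant. This Hessian is degenerate. Choose a basis $\eta_1,\dots,\eta_n$ of $V\otimes\Lambda_0$ with $\eta_1$ in its kernel. Then $\eta_1^2=0$, and $\eta_1$ supercommutes with all of $A_\y$, because the $\eta_i$ generate this algebra. Put $v=\eta_1\cdots\eta_n$ and $u=\OC(v)$. By duality,
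\[
\langle a,u\rangle_X=\pm\int_L\CO_\y(a)_0\cdot v\qquad\text{for homogeneous }a\in QH.
\]
Since $\int_Lv\in U_\Lambda$, taking $a=1$ shows that $u$ is nonzero and even. Taking $a=(c_1-\lambda)\ast a'$ shows that $c_1\ast u=\lambda u$. By Lemma \ref{smooth}(ii) and the Cardy relation, $u\in I_\lambda^\perp$. Finally, $v\cdot a\cdot v=0$ for every $a\in A_\y$, so $\langle u,u\rangle_X=0$.

Thus the nondegenerate symmetric form on $QH_\lambda^{\mathrm{even}}\cap I_\lambda^\perp$ has a nonzero isotropic vector. This space therefore has dimension at least two.
\end{proof}

\section{An obstructed special Lagrangian fibration}\label{s:example}

We use a blow-up of the kind studied by Abouzaid, Auroux and Katzarkov \cite{AAK}. The new feature is that the torus in the base has nonzero intersection number with the hypersurfaces over which we blow up.

\subsection{The manifold and its eigenvalues}

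Let $\mathbb E=\C/(\mathbb Z+i\mathbb Z)$ with its flat form, and give $\mathbb P^1$ the round form of area $\kappa$. Let $S$ be the blow-up of $\mathbb E\times\mathbb P^1$ at $(p_1,0)$ and $(p_2,\infty)$, where $p_1\ne p_2$. Denote the exceptional curves by $e_1,e_2$. For sufficiently small $0<\varepsilon_1<\varepsilon_2$, there is a K\"ahler form on $S$ that gives $e_i$ the area $\varepsilon_i$ and equals the product form outside fixed small neighborhoods of the $e_i$. Put
\[
X=\mathbb E\times S,\qquad\tau=\tfrac12(\kappa-\varepsilon_1-\varepsilon_2).
\]
We may assume that $\tau>\varepsilon_2$.

\begin{lem}\label{eigen}
Every eigenvalue of $c_1\ast$ on $QH^*(X;\Lambda)$ is one of
\[
\pm2T^{\kappa/2},\qquad-T^{\varepsilon_1}-T^{\kappa-\varepsilon_1},\qquad-T^{\varepsilon_2}-T^{\kappa-\varepsilon_2}.
\]
\end{lem}

\begin{proof}
By the K\"unneth formula it suffices to treat $S$. Let $f$ be the class of a fiber of $S\to\mathbb E$, and $s$ the class of a general section $\mathbb E\times\{\mathrm{pt}\}$. Then $c_1=2s-e_1-e_2$. All rational curves lie in fibers. For dimension reasons, only classes of Chern number $1$ or $2$ correct the product of two divisors. Those of Chern number $1$ are the exceptional classes $e_i$ and $f-e_i$. Those of Chern number $2$ must pass through a general point, which leaves only $f$. All these curves are regular and count once.

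Let $\chi$ be a character of $QH^{\mathrm{even}}(S;\Lambda)$. Since $f\ast f=0$ and $s\ast f=\mathrm{pt}$, it kills $f$ and $\mathrm{pt}$. Put $u=\chi(s)$ and $u_i=\chi(e_i)$. The products $e_1\ast e_2$, $e_i\ast e_i$, $s\ast e_i$ and $s\ast s$ give
\[
u_1u_2=0,\quad u_i^2=(T^{\varepsilon_i}-T^{\kappa-\varepsilon_i})u_i,\quad uu_i=-T^{\kappa-\varepsilon_i}u_i,\quad u^2=T^\kappa-\sum_iT^{\kappa-\varepsilon_i}u_i.
\]
If $u_1=u_2=0$, then $u=\pm T^{\kappa/2}$. Otherwise exactly one $u_i$ is nonzero, and then $u_i=T^{\varepsilon_i}-T^{\kappa-\varepsilon_i}$ and $u=-T^{\kappa-\varepsilon_i}$. Every eigenvalue has the form $\chi(c_1)=2u-u_1-u_2$.
\end{proof}

\subsection{The tori and their disks}

Let $(z_1,z_2,\zeta)$ be the coordinates on $\mathbb E\times\mathbb E\times\mathbb P^1$. The form $dz_1\wedge dz_2\wedge d\zeta/\zeta$ lifts to a holomorphic volume form on the complement of the proper transforms of $\{\zeta=0\}$ and $\{\zeta=\infty\}$, with simple poles along them. Near $|\zeta|=1$, the map $(z_1-\bar z_2,|\zeta|)$ is a fibration by Lagrangian tori on which this form has constant phase.

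Consider a fiber $L=\bar L\times\{|\zeta|=r\}$. Let $\beta_+$ and $\beta_-$ be the classes of the disks $|\zeta|\le r$ and $|\zeta|\ge r$ over a general point of $\bar L$, and put $\ell=\partial\beta_+$. The torus $\bar L$ meets $\mathbb E\times\{p_i\}$ in a single point $v_i$. The proper transforms of the corresponding disks over $v_1$ and $v_2$ have the classes
\[
\gamma_1=\beta_+-e_1,\qquad\gamma_2=\beta_--e_2.
\]
We have $\mu(\gamma_i)=0$, $\mu(e_i)=2$ and $\partial\gamma_1=-\partial\gamma_2=\ell$. Let $\theta_1,\theta_2$ be an integral basis of $H^1(\bar L)$, and let $\theta_3$ come from the circle, with $\langle\ell,\theta_3\rangle=1$.

\begin{lem}\label{disks}
Every sum of classes of stable disks on $L$ has the form
\begin{equation}\label{monoid}
n_1\gamma_1+n_2\gamma_2+k_1e_1+k_2e_2,\qquad n_i,k_i\ge0,\quad n_i>0\text{ if }k_i>0.
\end{equation}
In particular its Maslov index is nonnegative. Moreover,
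\[
\m_{0,\gamma_i}=\pm\theta_1\theta_2,\qquad\m_{0,\beta_+}=\pm\one,\qquad\m_{0,\beta_-}=\pm\one,\qquad\m_{1,\beta_+}=\pm\iota_\ell,
\]
with unrelated signs, where $\iota_\ell$ is contraction with $\ell$.
\end{lem}

\begin{proof}
Since $\pi_2(\mathbb E^2,\bar L)=0$, each stable disk lies in the fiber of $X\to\mathbb E^2$ over a point of $\bar L$. Away from $v_1$ and $v_2$, its class is a nonnegative combination of $\beta_+$ and $\beta_-$. Over $v_1$, it is a nonnegative combination of $\gamma_1$, $\beta_-$ and $e_1$. By connectedness, the disk can reach $e_1$ only if it covers $\gamma_1$. The fiber over $v_2$ is similar. This gives \eqref{monoid}, and it shows that $\gamma_i$ and $\beta_\pm$ are indecomposable.

Exactly one stable disk of class $\beta_+$ passes through a general point of $L$. It is a product disk, hence regular. So $\m_{0,\beta_+}=\pm\one$ by (F1), and likewise for $\beta_-$.

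There is exactly one stable disk of class $\gamma_1$, and we check that it is regular. Center $z_1,z_2$ at $v_1$, and rescale $\zeta$ so that $r=1$. In the chart $(z_1,u,\zeta)$ with $z_2=u\zeta$, the disk is $\{z_1=u=0,\ |\zeta|\le1\}$, and $L=\{z_1=\overline{u\zeta},\ |\zeta|=1\}$. The normal part of the linearized problem asks for holomorphic functions with $\dot z_1=\overline{\zeta\dot u}$ on the boundary. It has rank $2$ and Maslov index $-2$, hence Fredholm index $0$. For a solution, $\dot z_1$ is both holomorphic and antiholomorphic, and it vanishes at the origin. So the kernel is zero, and the disk is regular. Thus $\m_{0,\gamma_1}$ is Poincar\'e dual to $\pm\ell$. The same argument applies to $\gamma_2$.

Finally, since $\beta_+$ is indecomposable, the $A_\infty$ relation with label $\beta_+$ and two inputs says that $\m_{1,\beta_+}$ is a derivation of the wedge product. By \eqref{DA} it equals $\pm\iota_\ell$ on $H^1(L)$, and hence everywhere.
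\end{proof}

\subsection{Failure of the uncorrected statement}

\begin{proof}[Proof of Theorem \ref{D}]
Choose $r$ so that $E(\beta_+)=\tau+\varepsilon_1$. Then $E(\gamma_1)=E(\gamma_2)=\tau$ and $E(\beta_-)=\tau+\varepsilon_2$. By \eqref{monoid}, all the series $\mathbf m_k=\sum T^{E(\beta)}Y^{\partial\beta}\m_{k,\beta}$ involve only the variable $z=Y^\ell$. Write $o(1)$ for a convergent Laurent series in $z$ with coefficients in $\Lambda_+$, or for a matrix of such series. By Lemma \ref{disks},
\[
W_L=T^{\tau+\varepsilon_1}\big(\pm z+o(1)\big),\qquad Q_L=q\,\theta_1\theta_2+q_1\,\theta_1\theta_3+q_2\,\theta_2\theta_3,
\]
where $q=T^\tau(\pm z\pm z^{-1}+o(1))$.

The $A_\infty$ relation $\mathbf m_1(\mathbf m_0)=0$ and unitality give $\mathbf m_1(Q_L)=0$. The component of this equation in $H^1(L)$ comes from the classes of Maslov index $2$, among which $\beta_+$ alone has the least energy. Dividing by $\pm T^{\tau+\varepsilon_1}z$, we get $(\iota_\ell+o(1))Q_L=0$. The coefficients of $\theta_1$ and $\theta_2$ read
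\[
\big(\id+o(1)\big)\binom{q_1}{q_2}=o(1)\cdot q .
\]
So $q_1$ and $q_2$ are multiples of $q$, and the ideal of $\{Q_L=0\}$ is generated by $q$.

The reduction $\pm z\pm z^{-1}$ has two simple zeros in $\C^*$. By Hensel's lemma, $q$ has exactly two zeros in $U_\Lambda$, both simple. Hence $\{Q_L=0\}$ is smooth, and it consists of two copies of $U_\Lambda^2$, on each of which $z$ is constant. So $W_L$ is constant on each copy, and its value has valuation $\tau+\varepsilon_1$. By Lemma \ref{eigen}, the eigenvalues have valuation $\varepsilon_1$, $\varepsilon_2$ or $\kappa/2$. Since $\varepsilon_2<\tau+\varepsilon_1<\kappa/2$, neither value is an eigenvalue.
\end{proof}

\begin{rmk}
The same fibration shows Theorem \ref{A} at work where no Floer cohomology exists. Take the fiber with $E(\beta_+)=\kappa/2$. Now $\gamma_2$ alone has the least energy, and
\[
Q_L=\pm T^{\kappa/2-\varepsilon_2}z^{-1}\big(\theta_1\theta_2+o(1)\big).
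\]
No $b\in H^{\mathrm{odd}}(L;\Lambda_+)$ can cancel this leading term, since $\m_{2,0}(b,b)=0$. So $L$ has no weak bounding cochain, for any $\y$. On the other hand, Proposition \ref{normal}(i) gives $\Wn_L=T^{\kappa/2}(\pm z\pm z^{-1}+o(1))$. This function has two critical values, of valuation $\kappa/2$ and with opposite leading coefficients. By Theorem \ref{A} and Lemma \ref{eigen}, they are exactly the eigenvalues $\pm2T^{\kappa/2}$.
\end{rmk}

\end{document}
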